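\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B^d}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sr}{\mathsf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Total variation rates for reflected Brownian motion]{Optimal total variation rates and a local limit theorem for superdiffusive reflected Brownian motion}
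\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A driftless diffusion, reflected obliquely in a domain whose width at distance $x$ is of order $x^\beta$, escapes superdiffusively if $|\beta|<1$. For $\beta>-1/3$, Mijatovi\'c, Sauzedde and Wade proved joint weak convergence of its axial fluctuation and its cross-sectional position. Under weaker hypotheses, we prove convergence in total variation and a local limit theorem on the scale of the cross-section, both with explicit error bounds. The results extend to all $\beta\in(-1,1)$, with a logarithmic correction at $\beta=-1/3$ and a non-Gaussian limit below it. When the coefficients converge as fast as the normal to the boundary, we determine the exact order of the total variation distance. It has further transitions at $\beta=0$ and $\beta=-1/2$.
\end{abstract}

\maketitle

\section{Introduction}

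We study how fast, and in how strong a sense, the law of an obliquely reflected diffusion approaches its large-time limit in the generalised parabolic domain
\[
\cD=\{(x,y)\in\R_+\times\R^d:|y|\le b(x)\}.
\]
The process $Z=(X,Y)$ and its boundary local time $L$ solve
\begin{equation}\label{SDER}
Z_t=z_0+\int_0^t\sigma(Z_s)\dd W_s+\int_0^t\phi(Z_s)\dd L_s,\qquad L_t=\int_0^t\one_{Z_s\in\partial\cD}\dd L_s,
\end{equation}
where $W$ is a Brownian motion in $\R^{1+d}$. Far from the origin, $\sigma$ is nearly constant, $\phi$ pushes in the positive $x$-direction, and $b(x)\sim a_\infty x^\beta$ with $|\beta|<1$. Menshikov, Mijatovi\'c and Wade \cite{MMW} proved that $X_t\sim x_t:=c_1t^{1/(1+\beta)}$ almost surely. Put $b_t=a_\infty x_t^\beta$. For $\beta>-1/3$, Mijatovi\'c, Sauzedde and Wade \cite[Thm~2.1]{MSW} showed that $((X_t-x_t)/\sqrt t,\,Y_t/b_t)$ converges weakly to the product of a Gaussian law and a law $\mu$ on the unit ball. We strengthen this as follows; Subsection~\ref{sec:theorems} has the precise statements.

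\begin{informal}[convergence in total variation]
Let $\beta\in(-1,1)$. There are an explicit scale $h_t$ and a law $\cQ$ on $\R$ such that the total variation distance $\Delta_t$ between the law of $((X_t-x_t)/h_t,\,Y_t/b_t)$ and $\cQ\otimes\mu$ tends to zero. If the coefficients converge fast enough, then $\Delta_t$ is bounded above and below by positive multiples of
\begin{equation}\label{rates}
r_t=\begin{cases}
t^{-\frac{1-\beta}{2(1+\beta)}},&0\le\beta<1,\\
t^{-\frac{1+3\beta}{2(1+\beta)}},&-\frac13<\beta<0,\\
(\log t)^{-1/2},&\beta=-\frac13,\\
t^{\frac{1+3\beta}{1+\beta}},&-\frac12<\beta<-\frac13,\\
t^{-1},&-1<\beta\le-\frac12.
\end{cases}
\end{equation}
For $-1/3\le\beta<0$, the lower bound excludes a Lebesgue-null set of starting points.
\end{informal}

\subsection*{Transitions at $\beta=0$ and $\beta=-1/2$}
The dominant error has a different source in each regime. For $\beta\ge0$, the dependence between the two coordinates already produces an error of order $r_t$. For $-1/3\le\beta<0$, the main error is a bounded time shift acquired near the origin. For $\beta<-1/3$, the random time shift is itself the limit, as was predicted in \cite{MSW}. The error then comes from the noise after time $t$ if $\beta>-1/2$, and from the curvature of $t\mapsto x_t$ if $\beta<-1/2$.

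\subsection*{Literature and motivation}
The closest earlier work is \cite{MSW}. It gives no rate, and it shows that diffusive scaling fails for $\beta<-1/3$. Its proof couples $Z$ to a process in a cylinder on slowly growing time windows, using a qualitative continuity argument. More recently, Mijatovi\'c and Virgili \cite{MV} strengthened the law of large numbers to convergence in $L^2$. These results do not estimate the probability that $Z_t$ lies in a given set whose diameter is comparable to the width of the domain. A bound in total variation leads to exactly this question.

Our proof is Fourier-analytic and draws on several known ideas. The first term of our test function is a version of the Lyapunov function of \cite{MMW,MSW}. The second is a corrector, as in the perturbed test function method; for Poisson equations for reflected diffusions see Glynn and Wang \cite{GW}. Decay of characteristic functions is the standard route to Berry--Esseen and local theorems for inhomogeneous Markov chains; see Dolgopyat and Hafouta \cite{DH} and Dolgopyat and Sarig \cite{DS}. Dolgopyat and Goldsheid \cite{DG} obtain local theorems for walks on a strip by way of passage times.

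\section{Main results}

\subsection{Assumptions}
Let $\BB$ be the closed unit ball of $\R^d$ and $\Sp$ its boundary. The index $0$ refers to the $x$-coordinate, and limits as $x\to\infty$ are uniform over the cross-section. The first four hypotheses are those of \cite{MSW}.
\begin{description}
\item[(D$_1$)] $b$ is continuous on $\R_+$, positive and $C^2$ on $(0,\infty)$, and $b(0)=0$. Also $\liminf_{x\to0}bb'>0$, and $b''/(b')^3$ has a limit in $(-\infty,0]$ at $0$.
\item[(D$_2^+$)] For some $a_\infty>0$ and $\beta\in(-1,1)$, the $j$th derivative of $b(x)-a_\infty x^\beta$ is $o(x^{(3\beta-1)/2-j})$ at infinity, for $j=0,1,2$.
\item[(C$^+$)] $\sigma$ is symmetric, bounded, Lipschitz and uniformly positive definite. The matrix $\Sigma=\sigma^2$ tends to a constant $\Sigma^\infty$ as $x\to\infty$, and $\sum_{i=1}^d\Sigma_{ii}=\bar\sigma^2+o(x^{(\beta-1)/2})$, where $\bar\sigma^2=\sum_{i=1}^d\Sigma^\infty_{ii}$.
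\item[(V$^+$)] $\phi$ is bounded, $C^2$ and points strictly into $\cD$. There are $s_0,c_0>0$ and $\phi_\infty:\Sp\to\R^d$ with $\phi_\infty(u)\cdot u=-c_0$ and $\phi(x,b(x)u)=(s_0,\phi_\infty(u))+o(x^{(\beta-1)/2})$.
\item[(L)] $\phi_\infty$ is Lipschitz.
\end{description}
Condition (L) is void for $d=1$. It replaces hypothesis (S) of \cite{MSW}, which asks that the gradients of $\sigma$ and $\phi$ be $o(x^{-\beta-\varepsilon})$ for some $\varepsilon>0$. Under (S) the maps $u\mapsto\phi(x,b(x)u)$ are uniformly Lipschitz for large $x$, so (S) implies (L).

By \cite[Lem.~4.3, Thms~2.2 and~A.1]{MMW}, the boundary $\partial\cD$ is $C^2$ and \eqref{SDER} has a pathwise unique, non-explosive solution. It is a strong Markov process, and $X_t\sim x_t$ almost surely, with
\[
v=\frac{s_0\bar\sigma^2}{2c_0},\qquad c_1=\Big(\frac{(1+\beta)v}{a_\infty}\Big)^{1/(1+\beta)}.
\]
Note that $\dot x_t:=\mathrm dx_t/\mathrm dt=v/b_t$.

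We measure the convergence of the data by two non-increasing functions of $x\ge1$:
\begin{align*}
\eta(x)&=\sup_{r\ge x}\Big(\Big|\frac{b(r)}{a_\infty r^\beta}-1\Big|+|b'(r)|+|b(r)b''(r)|+\sup_y\Big|\sum_{i=1}^d\Sigma_{ii}(r,y)-\bar\sigma^2\Big|\\
&\hspace{5cm}+\sup_u|\phi(r,b(r)u)-(s_0,\phi_\infty(u))|\Big),\\
\epsilon(x)&=\eta(x)+\sup_{r\ge x}\sup_y|\Sigma(r,y)-\Sigma^\infty|.
\end{align*}
The hypotheses give $\eta(x)=o(x^{(\beta-1)/2})$ and $\epsilon(x)\to0$. At the critical exponent we need slightly more.
\begin{description}
\item[(R)] If $\beta=-1/3$, then $\int_1^xr^{-1/3}\eta(r)\dd r=o(\sqrt{\log x})$.
\end{description}
These six hypotheses are assumed throughout. The next one is used only for the exact rates.
\begin{description}
\item[(F)] $\epsilon(x)=O(x^{\beta-1})$. If $\beta=0$, also $\int_1^\infty\eta(r)\dd r<\infty$.
\end{description}
For example, (F) holds if, outside a compact set, $b(x)=a_\infty x^\beta$, $\sigma$ is constant, and $\phi$ is the inward normal tilted forwards by a fixed angle.

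\subsection{Limit theorems}\label{sec:theorems}
Put $\mathbf e=(\Sigma^\infty_{0j})_{j=1}^d$ and $\mathbf a=(\Sigma^\infty_{ij})_{i,j=1}^d$. On the ball, let $\cA_0=\frac12\mathbf a:D^2$ and $\cB_0=\phi_\infty\cdot\nabla$. By Lemma~\ref{ball}, there is a unique probability measure $\mu$ on $\BB$ such that, for some finite measure $\nu$ on $\Sp$,
\begin{equation}\label{BAR}
\mu(\cA_0g)+\nu(\cB_0g)=0\qquad\text{for all smooth }g.
\end{equation}
By It\^o's formula, the invariant law of the diffusion in $\BB$ with covariance $\mathbf a$ and reflection $\phi_\infty$ satisfies \eqref{BAR}. So $\mu$ is the measure appearing in \cite{MSW}. Set
\[
\Gamma(u)=\Sigma^\infty_{00}+\frac{2s_0}{c_0}\mathbf e\cdot u+\frac{s_0^2}{c_0^2}u\cdot\mathbf au,\qquad\bar\Gamma=\mu(\Gamma)>0,\qquad\Theta_t=(X_t/c_1)^{1+\beta}-t.
\]
The scale $h_t$ and the limit law $\cQ$ are as follows.
\[
\begin{array}{l|l|l}
&h_t&\cQ\\\hline
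\beta>-1/3&\sqrt t&\mathcal N(0,\Upsilon),\quad\Upsilon=\frac{1+\beta}{1+3\beta}\bar\Gamma\\
\beta=-1/3&\sqrt{t\log t}&\mathcal N(0,\bar\Gamma)\\
\beta<-1/3&\dot x_t&\text{the law of }\Theta=\lim_{t\to\infty}\Theta_t
\end{array}
\]
Let $q$ be the density of $\cQ$. Write $\tilde X_t=(X_t-x_t)/h_t$, let $P_t$ be the law of $(\tilde X_t,Y_t/b_t)$, and put $\Delta_t=\sup_B|P_t(B)-(\cQ\otimes\mu)(B)|$. With $\mathsf V_t=\int_1^{x_t}r^{3\beta}\dd r$, define
\[
\cE_t=\begin{cases}
\displaystyle\mathsf V_t^{-1/2}\Big(1+x_t^{2\beta}+\int_1^{x_t}r^\beta\eta(r)\dd r\Big)+\mathsf V_t^{-1}\int_1^{x_t}r^{3\beta}\epsilon(r)\dd r,&\beta\ge-1/3,\\[2ex]
\displaystyle t^{-1}+x_t^{1+3\beta}+\epsilon(x_t/2)+\int_{x_t/2}^\infty r^\beta\eta(r)\dd r,&\beta<-1/3.
\end{cases}
\]
The standing hypotheses imply $\cE_t\to0$.

\begin{theorem}\label{main1}
Let $\beta\in(-1,1)$ and $z_0\in\cD$.
\begin{enumerate}
\item[(i)] If $\beta<-1/3$, the limit $\Theta$ exists almost surely. It has a smooth density and is not Gaussian.
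\item[(ii)] For each $j\ge0$ there is $C$ such that, for all large $t$,
\[
\int(1+|s|)^j\,|P_t-\cQ\otimes\mu|(\mathrm ds,\mathrm dy)\le C\cE_t.
\]
In particular, $\Delta_t\to0$.
\item[(iii)] For each $R>0$ there is $C$ such that, for all large $t$, all $x$ with $|x-x_t|\le Rh_t$, and all Borel $B\subset[-R,R]\times\BB$,
\[
\Big|\frac{h_t}{b(x)}\PP\Big(\Big(\frac{X_t-x}{b(x)},\frac{Y_t}{b(X_t)}\Big)\in B\Big)-q\Big(\frac{x-x_t}{h_t}\Big)(\mathrm{Leb}\otimes\mu)(B)\Big|\le C\cE_t.
\]
\end{enumerate}
\end{theorem}

Part (ii) contains the convergence in \cite[Thm~2.1]{MSW}. Under (F), direct integration gives $\cE_t=O(r_t)$, with $r_t$ as in \eqref{rates}. This order is optimal for every model satisfying (F).

\begin{theorem}\label{main2}
Assume (F).
\begin{enumerate}
\item[(i)] If $\beta\ge0$ or $\beta<-1/3$, then $\Delta_t\asymp r_t$ for every $z_0\in\cD$.
\item[(ii)] If $-1/3\le\beta<0$, then $m(z_0)=\lim_{t\to\infty}\E\Theta_t$ exists in $\R$ and
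\[
(h_t/\dot x_t)\,\Delta_t\longrightarrow q(0)\,|m(z_0)|.
\]
Thus $\Delta_t\asymp r_t$ if and only if $m(z_0)\neq0$. The set $\{m=0\}$ is Lebesgue-null.
\end{enumerate}
\end{theorem}

On $\{m=0\}$ we obtain $\Delta_t=o(r_t)$, but do not determine the order.

\subsection{A passage-time heuristic}
This subsection is not used in the proofs. Cut $\cD$ into cells whose length equals their radius. Crossing the $k$th cell takes a time of order $w_k\asymp k^{2\beta/(1-\beta)}$, the square of that radius. If the crossing times were independent, the passage time to cell $n$ would have variance $V_n\asymp\sum_{k\le n}w_k^2$, which diverges exactly when $\beta\ge-1/3$. One then expects an error of order $\max_{k\le n}w_k/\sqrt{V_n}$. The maximum comes from the last cells if $\beta>0$ and from the first cells if $\beta<0$. This gives the first three lines of \eqref{rates}.

\subsection{Outline of the proofs and structure of the paper}\

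\smallskip\noindent\emph{Step 1.} Section~\ref{sec:limit} solves the Poisson equations for the limiting operators, in the ball and in the infinite cylinder.

\smallskip\noindent\emph{Step 2.} Section~\ref{sec:passage} shows that each cell crossed by $Z$ damps the Fourier transform of the elapsed time. This uses an interior Harnack inequality, and needs no decay of derivatives of $\sigma$ or $\phi$.

\smallskip\noindent\emph{Step 3.} Section~\ref{sec:local} approximates the Laplace transform of $t\mapsto\E f(Z_t)$, uniformly over bounded $f$ supported in two adjacent cells. Step~1 supplies the test function, and Step~2 controls the errors at all frequencies.

\smallskip\noindent\emph{Step 4.} Section~\ref{sec:TV} sums the resulting estimates over cells to prove Theorem~\ref{main1}. Section~\ref{sec:opt} proves Theorem~\ref{main2}.

\smallskip
The constants $c,C>0$ change from line to line. They may depend on the model and, locally uniformly, on $z_0$.

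\section{The limiting problems in the ball and the cylinder}\label{sec:limit}

Fix $p=d+2$. On the bounded domains used below, $W^{2,p}$ embeds compactly in $C^1$. We use two classical facts. Let $\Omega$ be a bounded $C^{1,1}$ domain and $\mathbf v$ a Lipschitz field on $\partial\Omega$ pointing strictly inwards. Let $\mathcal G$ be an elliptic operator with constant principal part, bounded drift and no zeroth-order term.
\begin{description}
\item[(P1)] If $a_0$ is bounded and $\inf a_0>0$, then $\psi\mapsto(\mathcal G\psi-a_0\psi,\mathbf v\cdot\nabla\psi)$ is an isomorphism from $W^{2,p}(\Omega)$ to $L^p(\Omega)\times W^{1-1/p,p}(\partial\Omega)$. The corresponding local $W^{2,p}$ estimates hold up to the boundary \cite[\S\S2.3--2.4]{Gr}.
\item[(P2)] Let $\psi\in C^2(\Omega)\cap C^1(\bar\Omega)$. If $\mathcal G\psi\ge0$ and $\mathbf v\cdot\nabla\psi\ge0$ near a maximum point of $\psi$, then $\psi$ is constant near that point. This is the strong maximum principle with Hopf's lemma \cite[\S3.2]{GT}.
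\end{description}

\subsection{The ball}
\begin{lemma}\label{ball}
There is a unique probability measure $\mu$ satisfying \eqref{BAR} for some $\nu$. Moreover:
\begin{enumerate}
\item[(a)] \eqref{BAR} holds for all $g\in W^{2,p}$, and $s_0\nu(1)=v$.
\item[(b)] If $(F,G)\in L^p\times W^{1-1/p,p}$ and $\mu(F)+\nu(G)=0$, then the problem $\cA_0\psi=F$, $\cB_0\psi=G$, $\psi(0)=0$ has a unique solution in $W^{2,p}$, depending continuously on $(F,G)$.
\item[(c)] $\mu$ has a density in $H^1(\BB)$. The image of $\mu$ under $u\mapsto au$, $a>0$, is within $C|a-1|$ of $\mu$ in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), the map $(\psi,\alpha)\mapsto(\cA_0\psi+\alpha,\cB_0\psi,\psi(0))$ on $W^{2,p}\times\R$ is a compact perturbation of an isomorphism. It is injective by (P2), hence an isomorphism. For data $(F,G,0)$, write $\alpha=\mu(F)+\nu(G)$. This defines continuous functionals $\mu,\nu$ with $\mu(1)=1$. They satisfy (b), and \eqref{BAR} on $W^{2,p}$. If $F,G\ge0$ are smooth and $\alpha<0$, then $\cA_0\psi>0$ and $\cB_0\psi\ge0$, contradicting (P2). So $\mu$ and $\nu$ are positive measures. Taking $g=|u|^2$ gives $\bar\sigma^2=2c_0\nu(1)$, which proves (a).

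Let $(\mu',\nu')$ be another pair satisfying \eqref{BAR}. For $F\in C_c^\infty(\R^d)$, solve $\cA_0g-g=F$ on $\R^d$. Then $|\mu'(F)|\le C\|g\|_{C^1}\le C\|F\|_{L^p}$. Hence \eqref{BAR} for $(\mu',\nu')$ extends to $W^{2,p}$, and (b) gives $\mu'=\mu$.

For (c), the field $\mathbf t(u)=\mathbf au+c_0^{-1}(u\cdot\mathbf au)\phi_\infty(u)$ is Lipschitz and tangent to $\Sp$. The form
\[
\mathfrak b(g,h)=\int_{\BB}\nabla g\cdot\mathbf a\nabla h-\int_{\Sp}h\,\mathbf t\cdot\nabla g
\]
is bounded on $H^1\times H^1$, by the duality between $H^{1/2}(\Sp)$ and $H^{-1/2}(\Sp)$. It satisfies G\aa rding's inequality, because $\int_{\Sp}g\,\mathbf t\cdot\nabla g=-\frac12\int_{\Sp}g^2\operatorname{div}\mathbf t$. Since $\mathfrak b(1,\cdot)=0$, the Fredholm alternative gives a non-zero $\varpi\in H^1$ with $\mathfrak b(\cdot,\varpi)=0$. By Green's formula, $\int\varpi\cA_0g=0$ whenever $g\in W^{2,p}$ and $\cB_0g=0$. By (b), $\int\varpi F=\mu(F)\int\varpi$ for all $F\in L^p$. So a multiple of $\varpi$ is the density of $\mu$. Extended by zero, it has bounded variation and compact support in $\R^d$, which gives the dilation estimate.
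\end{proof}

\subsection{The cylinder}
On $\R\times\BB$, with coordinates $(\xi,u)$, put
\[
\cA_\infty=\tfrac12\Sigma^\infty_{00}\partial_\xi^2+\mathbf e\cdot\nabla_u\partial_\xi+\cA_0,\qquad\cB_\infty=s_0\partial_\xi+\cB_0,\qquad\ell(f)=\frac1v\iint f\dd\xi\dd\mu.
\]
The sets $C_k=[k,k+1)\times\BB$ are called cells. Let $\varphi_1(u)=|u|^2/\bar\sigma^2$ and $g_1=\xi/v+\varphi_1$. Then
\begin{equation}\label{g1}
\cA_\infty g_1=1,\qquad\cB_\infty g_1=0,\qquad\nabla g_1\cdot\Sigma^\infty\nabla g_1=\Gamma/v^2.
\end{equation}
By Lemma~\ref{ball}, there is $\varphi_2\in W^{2,p}(\BB)$ with
\begin{equation}\label{g2}
\cA_0\varphi_2=\Gamma/v^2,\qquad\cB_0\varphi_2=-s_0\bar\Gamma/v^3.
\end{equation}

\begin{lemma}\label{cyl}
Let $f$ be smooth and supported in $[-1,1]\times\BB$, with $|f|\le1$. There is $\psi$ such that $\cA_\infty\psi=-f$, $\cB_\infty\psi=0$ and
\[
\|\psi-\ell(f)\one_{k<0}\|_{W^{2,p}(C_k)}\le Ce^{-c|k|},\qquad k\in\mathbb Z.
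\]
The constants do not depend on $f$.
\end{lemma}
\begin{proof}
Let $S_\gamma=e^{-\gamma g_1}$. Then $\cB_\infty S_\gamma=0$, and $\cA_\infty S_\gamma\le-\gamma S_\gamma/2$ for small $\gamma>0$. Fix $\gamma$ so that this holds for both $\gamma$ and $2\gamma$. The substitution $\psi=S_\gamma h$ turns the problem into $\mathcal Gh-a_0h=-f/S_\gamma$, $\cB_\infty h=0$, with $a_0\ge\gamma/2$. Solve this by (P1) on long finite cylinders with hemispherical caps, interpolating the boundary field to the normal near the ends. By (P2), $|h|\le C$ independently of the length. The local estimates give a subsequential limit, and so a solution on $\R\times\BB$ with $|\psi|\le CS_\gamma$. They also give the claim for $k\ge-2$.

Let $r\le-1$ and $\varepsilon>0$. On $\{\xi\le r\}$, the function $\psi-\varepsilon S_{2\gamma}$ is a strict subsolution tending to $-\infty$ as $\xi\to-\infty$. Its maximum is therefore attained on $\{\xi=r\}$. Let $\varepsilon\to0$ and repeat with $-\psi$. We find that $|\psi|\le C$, and that $\psi$ has the same oscillation on $\{\xi\le r\}$ as on $\{\xi=r\}$.

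This oscillation decreases by a factor less than one, independent of $f$ and $r$, when $r$ is replaced by $r-1$. Otherwise, translating, normalising and using the local estimates would give a solution of the homogeneous problem on $\{\xi<0\}$, with values in $[0,1]$, that attains both $0$ and $1$ on $\{\xi=-1\}$. This contradicts (P2). So $\psi$ tends exponentially fast to a constant $l$ as $\xi\to-\infty$, and by the local estimates it does so in $W^{2,p}$.

Finally, put $\bar\psi=\int(\psi-l\one_{\xi<0})\dd\xi$. Integrating the equations in $\xi$ gives $\cA_0\bar\psi=-\int f\dd\xi$ and $\cB_0\bar\psi=s_0l$. Lemma~\ref{ball}(a) yields $l=\ell(f)$.
\end{proof}

\section{Occupation and passage times}\label{sec:passage}

\subsection{Definitions and notation}
We describe points of $\cD\setminus\{0\}$ by $\xi=\xi(x)=\int_0^x\mathrm dr/b(r)$ and $u=y/b(x)$. The integral is finite by (D$_1$). Write $\xi_t=\xi(X_t)$ and $\tau_k=\inf\{t:\xi_t\ge k\}$. Let $w(\xi)=b(x)^2$ for $\xi\ge1$ and $w(\xi)=w(1)$ for $\xi\le1$. Put
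\[
A_t=\int_0^t\frac{\mathrm ds}{w(\xi_s)},\qquad\hat L_t=\int_0^t\frac{\mathrm dL_s}{\sqrt{w(\xi_s)}},\qquad\Lambda=A+\hat L.
\]
Let $\cL=\frac12\Sigma:D^2_{x,y}$, $\cA=w\cL$ and $\cB=\sqrt w\,\phi\cdot\nabla_{x,y}$. We have $b\,\partial_x=\partial_\xi-b'\,u\cdot\nabla_u$ and $b\nabla_y=\nabla_u$. So for large $\xi$, with derivatives taken in $(\xi,u)$,
\begin{equation}\label{ops}
\cA F=\tfrac12\Sigma:D^2F+O(\eta)(|D^2F|+|\nabla F|),\qquad\cB F=\cB_\infty F+O(\eta)|\nabla F|.
\end{equation}
Also $|w'|+|w''|=O(\eta w)$, $w'/w=2b'=O(1/\xi)$, and $w_k:=w(k)\asymp k^{2\beta/(1-\beta)}$.

Fix a large integer $K>\xi_0$. For $k>K$, let $\eta_k,\epsilon_k$ be the values of $\eta,\epsilon$ at $\xi=k$. For $k\le K$, set $\eta_k=\epsilon_k=1$. Let $\|F\|_k$ be the $L^p(C_k)$ norm if $k\ge K$, and the supremum norm on $C_k$ if $k<K$. The origin is counted as a point of $C_0$.

We shall use Khas'minskii's lemma: if an increasing continuous additive functional of a possibly killed Markov process has total mass $I$ with $\sup_z\E_zI\le1/2$, then $\sup_z\E_ze^I\le2$.

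\subsection{Occupation of a cell}
\begin{lemma}\label{occ}
There is $\delta_0>0$ such that, for all $k\ge0$, all $z$ with $\xi(z)\ge k$, and all Borel $F$,
\begin{gather}
\E_z\int_0^\infty e^{\delta_0A_t}\one_{C_k}(Z_t)\dd\Lambda_t\le C,\qquad\E_z\int_0^\infty e^{\delta_0A_t}(|F|\one_{C_k})(Z_t)\dd A_t\le C\|F\|_k,\label{green}\\
\PP_z\big(\inf\nolimits_t\xi_t\le k\big)\le Ce^{-c(\xi(z)-k)}.\label{back}
\end{gather}
\end{lemma}
\begin{proof}
First consider a bounded region $\{\xi\le R\}$. Let $g=x+a\chi(\operatorname{dist}(\cdot,\partial\cD))$, where $\chi$ is smooth, non-decreasing and constant outside a small neighbourhood of $0$, with $\chi'(0)=1$. For large $a$ we have $\phi\cdot\nabla g>0$. Also $\nabla g\ne0$, since the inward normal never points in the negative $x$-direction. So $\cA e^{a'g}\ge c$ and $\cB e^{a'g}\ge c$ in this region for large $a'$. It\^o's formula gives $\sup_z\E_z\Lambda_{\tau_R}<\infty$. Hence $\sup_z\E_z\exp(2\delta_0\Lambda_{\tau_R})\le2$ for small $\delta_0$, depending on $R$.

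Next let $S=\exp(-\gamma(\xi+v\varphi_1/2))$. The operators $\cA_\infty$ and $\cB_\infty$ send $\xi+v\varphi_1/2$ to $v/2$ and $s_0/2$. So for small $\gamma,\delta_0$ and large $K$, we have $\cA S\le-2\delta_0S$ and $\cB S\le-\delta_0S$ on $\{\xi\ge K-2\}$. If $\xi(z)\ge K-2$ and $\upsilon$ is the hitting time of $\{\xi\le K-2\}$, then
\[
\E_z[e^{\delta_0A_\upsilon}S(Z_\upsilon);\upsilon<\infty]+\delta_0\E_z\int_0^\upsilon e^{\delta_0A_t}S(Z_t)\dd\Lambda_t\le S(z).
\]
Stopping instead at level $k\vee(K-2)$ gives \eqref{back}. After $\upsilon$, split the path into cycles that go to level $R$ and then back to $K-2$. Take $R$ large and then $\delta_0$ small. Over one cycle, $e^{\delta_0A}$ has expectation at most $1/2$ on the event that the cycle is completed. One cycle contributes at most $Ce^{\gamma k}$ to the first integral in \eqref{green}. Summing the geometric series bounds that expectation by $Ce^{\gamma(k-\xi(z))}$, for every $z$.

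For the second bound we may take $k\ge K$. We use the perturbation argument of Stroock and Varadhan \cite{SV}. On $[k-1,k+2]\times\BB$, the principal matrix $\mathsf a$ of $2\cA$ is Lipschitz, and it is close to $\Sigma^\infty$ if $K$ is large. Extend it to $\R^{1+d}$ by nearest-point projection. For $0\le F\in C_c^\infty(\R^{1+d})$, a Neumann series solves $\frac12\mathsf a:D^2\psi-\psi=-F$ with $\|\psi\|_{C^1}\le C\|\psi\|_{W^{2,p}}\le C\|F\|_{L^p}$. Schauder theory gives $\psi\in C^2$, and the maximum principle gives $\psi\ge0$. Apply It\^o's formula to $e^{\delta_0A}\chi(\xi-k)\psi$, where now $\chi\ge0$ equals $1$ on $[0,1]$ and is supported in $(-1,2)$. The previous paragraph, applied to $C_{k-1},C_k,C_{k+1}$, gives the bound $C\|F\|_{L^p}$. It extends to Borel $F$ by duality.
\end{proof}

Suppose that $\Phi$ is constant on $\{\xi\le K\}$ and locally in $W^{2,p}$. By \eqref{green} and approximation, It\^o's formula applies to $\Phi$. So, if $\E e^{|\operatorname{Re}\lambda|\tau_N}<\infty$ and $|\operatorname{Re}\lambda|\sup_{[0,N]}w\le\delta_0$, then
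\begin{equation}\label{ito}
\E[e^{\lambda\tau_N}\Phi(Z_{\tau_N})]-\Phi(z_0)=\E\int_0^{\tau_N}e^{\lambda t}\big((\cA+\lambda w)\Phi\dd A_t+\cB\Phi\dd\hat L_t\big).
\end{equation}

\subsection{Exponential moments}
Let $\tilde w$ be $w$ times a smooth cutoff that vanishes on $[0,K]$ and equals $1$ on $[K+1,\infty)$. Define
\[
T(\xi)=\frac1v\int_0^\xi\tilde w,\qquad V(\xi)=\frac{\bar\Gamma}{v^3}\int_0^\xi\tilde w^2,\qquad G_1=T+\tilde w\varphi_1,\qquad G_2=V+\tilde w^2\varphi_2,
\]
and write $T_n=T(n)$, $V_n=V(n)$. For $n>K$, our hypotheses, including (R), give
\begin{equation}\label{sizes}
V_{3n}\asymp V_n\asymp\sum_{k\le n}w_k^2\ge cnw_n^2,\qquad\sum_{k\le n}w_k\eta_k\le C\sqrt{V_n}.
\end{equation}
For large $x$,
\begin{equation}\label{Tx}
\frac{\mathrm d}{\mathrm dx}\big(T(\xi(x))-(x/c_1)^{1+\beta}\big)=\frac{b(x)-a_\infty x^\beta}{v}=O(x^\beta\eta(x)).
\end{equation}
When $\sum_kw_k\eta_k<\infty$, the expression in brackets has a limit, which we call $c_*$.

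For $\xi\ge K+1$ we have $\nabla G_1=w\nabla g_1+O(w\eta)$ and $D^2G_1=wD^2g_1+O(w\eta)$. Moreover $\frac12\Sigma:D^2g_1=\bar\sigma^{-2}\sum_{i=1}^d\Sigma_{ii}$. So, on every cell $C_k$,
\begin{equation}\label{G1}
|\cA G_1-w|+|\cB G_1|\le Cw_k\eta_k.
\end{equation}
It\^o's formula gives
\begin{equation}\label{decomp}
G_1(Z_t)-t=M_t+R_t,\qquad\mathrm dR=(\cA G_1-w)\dd A+\cB G_1\dd\hat L.
\end{equation}
Here $M$ is a local martingale with $\mathrm d[M]\le Cw^2\dd A=Cw\dd t$, and $\mathrm d[M]\ge cw\dd t$ when $\xi_t\ge K+1$.

Let $\Lambda^k=\int_0^\infty\one_{C_k}(Z_t)\dd\Lambda_t$. By \eqref{green}, the strong Markov property at $\tau_k$ and Khas'minskii's lemma, $\E e^{c\Lambda^k}\le2$ for all $k$. By convexity, for any summable weights $a_k\ge0$, not all zero,
\begin{equation}\label{convex}
\E\exp\Big(c\sum_ka_k\Lambda^k\Big/\sum_ka_k\Big)\le2.
\end{equation}

\begin{lemma}\label{expmom}
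There is $\delta>0$ such that $\E e^{\rho(\tau_k-T_k)}\le C$ whenever $N>K$, $k\le N$ and $|\rho|\le2\delta/\sqrt{V_N}$.
\end{lemma}
\begin{proof}
We have $T_k-\tau_k=M_{\tau_k}+R_{\tau_k}+O(w_k)$, where $[M]_{\tau_k}\le C\sum_{j\le N}w_j^2\Lambda^j$ and $|R_{\tau_k}|\le C\sum_{j\le N}w_j\eta_j\Lambda^j$. Use \eqref{sizes}, \eqref{convex}, the Cauchy--Schwarz inequality, and $\E e^{aM_{\tau_k}}\le(\E e^{2a^2[M]_{\tau_k}})^{1/2}$.
\end{proof}

\subsection{Decay of Fourier transforms}
We use the Krylov--Safonov Harnack inequality \cite{KS} in this form. If $h\ge0$ solves $\partial_sh=\cL h$ on $\R\times B(z,2R)$, then $h(-R^2,z)\le C\,h(0,z)$, where $C$ depends only on the dimension and the ellipticity constants.

\begin{lemma}\label{onestep}
There is $\kappa>0$ such that, for all $k>K$, $\theta\in\R$, $z$ with $\xi(z)=k$, and complex Borel $g$ with $|g|\le1$,
\[
\big|\E_z[e^{i\theta\tau_{k+1}}g(Z_{\tau_{k+1}})]\big|\le(1+\theta^2w_k^2)^{-4\kappa}.
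\]
\end{lemma}
\begin{proof}
Let $H(z)$ denote this expectation for any $z$ with $\xi(z)<k+1$, and put $\vartheta=|\theta|w_k$. By the strong Markov property and interior Schauder theory, $H$ is $C^2$ in the interior and $\cL H=-i\theta H$. Let $B(z,2R)$ be a Euclidean ball in this interior, with $|\theta|R^2\le1$, and let $H^*$ be the supremum of $|H|$ on it. Choose $|\omega|=1$ with $\omega H(z)=|H(z)|$. Harnack's inequality for $h=H^*-\operatorname{Re}(\omega e^{-i\theta s}H)$ reads
\[
H^*-|H(z)|\cos(\theta R^2)\le C(H^*-|H(z)|).
\]
Rearranging gives
\begin{equation}\label{harn}
|H(z)|\le(1-c\theta^2R^4)H^*.
\end{equation}
Let $\varrho=1-|u|^2$ and $O_r=\{\varrho\ge r,\ |\xi-k|\le1/2\}$. Each point of $O_r$ is the centre of an interior ball of radius $cr\sqrt{w_k}$. Apply \eqref{harn} once with the largest admissible $R$, or repeatedly with $R=|\theta|^{-1/2}$. This gives, respectively,
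\begin{equation}\label{interior}
\sup_{O_r}|H|\le1-c\min(1,\vartheta^2r^4),\qquad\sup_{O_r}|H|\le Ce^{-cr\sqrt\vartheta}.
\end{equation}

Now start from level $k$, and let $\upsilon$ be the exit time from $\{\varrho<r,\ |\xi-k|<1/2\}$. For large $a'$ and then small $r_0$, we have $\cA(\varrho+a'\varrho^2)\ge1$ on $\{\varrho\le r_0\}$. Also $\cB\varrho\ge c_0$ on the boundary. So for large $a$ and $r\le r_0$, the function $(\xi-k)^2-a(\varrho+a'\varrho^2)$ of $Z$ is a bounded supermartingale up to time $\upsilon$. Hence $\E_z(\xi_\upsilon-k)^2\le Cr$, and $\PP_z(Z_\upsilon\notin O_r)\le Cr$.

Since $|H(z)|\le\E_z|H(Z_\upsilon)|$, the first bound in \eqref{interior} with a small fixed $r$ gives $|H(z)|\le1-c\min(1,\vartheta^2)$. For large $\vartheta$, the second with $r=\vartheta^{-1/4}$ gives $|H(z)|\le C\vartheta^{-1/4}$. Together these prove the lemma.
\end{proof}

Decrease $\kappa$ so that $V_{j+1}-V_j\ge2\kappa w_j^2$ for $j>K$, and put $\Pi_k(\theta)=\prod_{K<j<k}(1+\theta^2w_j^2)^{-\kappa}$. For each $J$ and all large $n$,
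\begin{equation}\label{Pi}
\Pi_n(\theta)\le C_J(1+\theta^2V_n)^{-J},\quad\text{even if one factor of $\Pi_n$ is omitted.}
\end{equation}
To see this, split the indices into residue classes modulo an integer larger than $1+J/\kappa$. On each class, $\prod(1+\theta^2w_j^2)\ge1+c_J\theta^2V_n$.

\begin{proposition}\label{apriori}
For small $\delta>0$, the following hold whenever $N>K$, $k\le N$, $\lambda=\rho+i\theta$ and $|\rho|\le\delta/\sqrt{V_N}$:
\begin{align}
\big|\E[e^{\lambda\tau_k}g(Z_{\tau_k})]\big|&\le Ce^{\rho T_k}\Pi_k(\theta)\sup|g|,\label{decay}\\
\Big|\E\int_0^{\tau_N}e^{\lambda t}\one_{C_k}(F\dd A_t+G\dd\hat L_t)\Big|&\le Ce^{\rho T_k}\Pi_k(\theta)\big(\|F\|_k+\sup\nolimits_{C_k}|G|\big).\label{cell}
\end{align}
\end{proposition}
\begin{proof}
Let $|g|\le1$. The analytic function $\lambda\mapsto\E[e^{\lambda(\tau_k-T_k)}g(Z_{\tau_k})]$ is bounded by $C$ on the strip $0\le\rho\le2\delta/\sqrt{V_N}$, by Lemma~\ref{expmom}. On the imaginary axis it is bounded by $\Pi_k(\theta)^4$, by iterating Lemma~\ref{onestep}. If $0\le\rho\le\delta/\sqrt{V_N}$, the set $\{i\theta':|\theta'|\ge|\theta|\}$ has harmonic measure at least $1/4$ in this strip, seen from $\rho+i\theta$. The two-constants theorem gives \eqref{decay}. Negative $\rho$ is treated in the same way.

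The integrand in \eqref{cell} vanishes before $\tau_k$. So the expectation equals $\E[e^{\lambda\tau_k}g(Z_{\tau_k})]$, where $g(z)$ is the same expectation under $\PP_z$. For small $\delta$ we have $|\rho|t\le\delta_0A_t$ on $[0,\tau_N]$. Thus \eqref{green} bounds $g$, and \eqref{decay} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(i)]
For $\beta<-1/3$, the sums $\sum w_k^2$ and $\sum w_k\eta_k$ are finite and $w_k\to0$. By \eqref{Tx}, \eqref{decomp} and \eqref{convex}, $\Theta_t\to\Theta=M_\infty+R_\infty-c_*$ almost surely. Hence $T_k-\tau_k\to\Theta+c_*$. Lemma~\ref{expmom} gives uniform integrability, so \eqref{decay} and \eqref{Pi} yield $|\E e^{-\lambda\Theta}|\le C_J(1+\theta^2)^{-J}$ for small $|\rho|$. Thus $q$ is smooth, and
\begin{equation}\label{q}
q(s)+|q'(s)|\le Ce^{-c|s|}.
\end{equation}

By \eqref{green}, $Z$ spends zero time on $\partial\cD\cap\{\xi\ge K\}$. So at some fixed time it lies, with positive probability, in a ball whose double $O$ is interior to $\cD$. By ellipticity, it then stays in $O$ for a time $s$ with probability at least $ce^{-Cs}$. Shifting a path forwards in time by $s$ increases $\Theta$ by $s$, and $\sup_{z\in O}\E_z|\Theta|<\infty$. The Markov property gives $\PP(\Theta\le C-s)\ge ce^{-Cs}$ for all $s>0$. So $\Theta$ is not Gaussian.
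\end{proof}

\section{Local approximation}\label{sec:local}

Let $\iota=1$ if $\beta\ge-1/3$, and $\iota=0$ otherwise. Define
\[
\Xi=\exp\big(-\lambda T-\tfrac\iota2\lambda^2V\big),\qquad U=\Xi\cdot\big(1-\lambda\tilde w\varphi_1+\tfrac\iota2\lambda^2\tilde w^2(\varphi_1^2-\varphi_2)\big).
\]
The next lemma, proved in Appendix~\ref{app}, says that $e^{\lambda t}U(Z_t)$ is nearly a martingale.

\begin{lemma}\label{WKB}
The functions $\Xi^{-1}(\cA+\lambda w)U$ and $\Xi^{-1}\cB U$ are polynomials in $\lambda$ with no constant term. Their linear terms are $-\lambda(\cA G_1-w)$ and $-\lambda\cB G_1$. With $\zeta_k=|\lambda|w_k$, their remaining terms are bounded, in $\|\cdot\|_k$ and in the supremum norm on $C_k$ respectively, by $C(\zeta_k^2\epsilon_k^\iota+\zeta_k^3+\zeta_k^6)$.
\end{lemma}

If $\iota=1$, let $\sT_n$ have law $\mathcal N(T_n,V_n)$, and let $N$ be any integer in $[3n/2,3n]$. If $\iota=0$, let $\sT_n=T_n-c_*-\Theta$ and $N=\tau_N=\infty$. Let $q_n$ be the density of $\sT_n$, and put
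\[
\cR_\lambda f=\E\int_0^{\tau_N}e^{\lambda t}f(Z_t)\dd A_t.
\]
With $n^-=\lfloor n-\sqrt n\rfloor$, define
\[
\sr_n=\epsilon_{n^-}+\frac{w_n}{\sqrt{V_n}}+\begin{cases}
\sum_{k\le n}\big(V_n^{-1/2}w_k\eta_k+V_n^{-1}w_k^2\epsilon_k+V_n^{-3/2}w_k^3\big),&\iota=1,\\
\sum_{k\ge n}(w_k\eta_k+w_k^2),&\iota=0.
\end{cases}
\]

\begin{proposition}\label{local}
There are $\delta,C>0$ such that the following holds for all large $n$. Let $f$ be continuous and supported in $[n-1,n+1]\times\BB$, with $|f|\le1$. If $\lambda=\rho+i\theta$ and $|\rho|\le\delta/\sqrt{V_n}$, then
\begin{equation}\label{resolvent}
\big|\cR_\lambda f-\ell(f)\E e^{\lambda\sT_n}\big|\le C\sr_ne^{\rho T_n}(1+\theta^2V_n)^{-2}.
\end{equation}
Moreover, for all $t>0$,
\begin{equation}\label{time}
\big|\E[(f/w)(Z_t)]-\ell(f)q_n(t)\big|\le\frac{C\sr_n}{\sqrt{V_n}}e^{-\delta|t-T_n|/\sqrt{V_n}}+Ce^{-cn}.
\end{equation}
\end{proposition}
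\begin{proof}
By uniform approximation we may take $f$ smooth. Write $\ell=\ell(f)$, and let $\psi$ be given by Lemma~\ref{cyl}, translated by $n$. Choose smooth cutoffs $\chi_n(\xi)$ and $\omega_n(\xi)$ with derivatives bounded uniformly in $n$. We require $\chi_n=1$ for $\xi\le n-1$ and $\chi_n=0$ for $\xi\ge n$. We require $\omega_n=1$ for $|\xi-n|\le\sqrt n/2$ and $\omega_n=0$ for $|\xi-n|\ge\sqrt n$. Put $\hat U=U/\Xi(n)$ and
\[
\Phi=\ell(\chi_n+\iota-1)\hat U+\omega_n(\psi-\ell\chi_n).
\]
Since $V_N\asymp V_n$, both \eqref{ito} and Proposition~\ref{apriori} apply for small $\delta$.

If $\iota=1$, then $\Phi(Z_{\tau_N})=0$ and $\Phi(z_0)=\ell/\Xi(n)=\ell\,\E e^{\lambda\sT_n}$. If $\iota=0$, then $\Phi(z_0)=0$. In that case we use \eqref{ito} at finite levels $N'\to\infty$, and uniform integrability gives
\[
\E[e^{\lambda\tau_{N'}}\Phi(Z_{\tau_{N'}})]=-\ell e^{\lambda T_n}\E[e^{\lambda(\tau_{N'}-T_{N'})}(1-\lambda w_{N'}\varphi_1)]\longrightarrow-\ell\,\E e^{\lambda\sT_n}.
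\]
So in both cases, with $F=(\cA+\lambda w)\Phi+f$ and $G=\cB\Phi$,
\begin{equation}\label{duhamel}
\cR_\lambda f-\ell\,\E e^{\lambda\sT_n}=\sum_k\E\int_0^{\tau_N}e^{\lambda t}\one_{C_k}(F\dd A_t+G\dd\hat L_t).
\end{equation}
For $\iota=0$, the bounds below are summable and uniform in $N'$, which justifies the limit in the sum. We estimate three contributions by \eqref{cell}.

\smallskip\noindent\emph{(a) The term containing $\hat U$, outside $C_{n-1}$.} It is present for $k<n-1$ if $\iota=1$, and for $k\ge n$ if $\iota=0$. By Lemma~\ref{WKB} and \eqref{G1}, cell $k$ contributes at most
\[
C(\zeta_k\eta_k+\zeta_k^2\epsilon_k^\iota+\zeta_k^3+\zeta_k^6)\,e^{\rho T_k}\Pi_k(\theta)\sup_{C_k}|\Xi/\Xi(n)|.
\]
For every $J$ we have
\begin{equation}\label{telescope}
e^{\rho T_k}\Pi_k(\theta)\sup_{C_k}|\Xi/\Xi(n)|\le C_Je^{\rho T_n}(1+\theta^2V_n)^{-J}.
\end{equation}
For $\iota=0$ this follows from $\Pi_k\le\Pi_n$ and \eqref{Pi}. For $\iota=1$ the left side is at most $Ce^{\rho T_n}\Pi_k(\theta)e^{-\theta^2(V_n-V_{k+1})/2}$. By the choice of $\kappa$, the last exponential is at most the product of the factors of $\Pi_n$ with $j>k$. So \eqref{Pi} applies again.

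\smallskip\noindent\emph{(b) The term containing $\omega_n$, outside $C_{n-1}$.} There $\psi-\ell\chi_n$ solves the same equations as $\psi$. By Lemma~\ref{cyl} and \eqref{ops}, this part of $F$, including $f$, and of $G$ has norm at most
\[
C(\epsilon_{n^-}+\zeta_n)e^{-c|k-n|}+Ce^{-c\sqrt n}.
\]
It vanishes unless $n^-\le k\le n+\sqrt n$. In this range, $|\rho(T_k-T_n)|\le C$ by \eqref{sizes}, and $\Pi_k\le C_J(1+\theta^2V_n)^{-J}$.

\smallskip\noindent\emph{(c) The cell $C_{n-1}$.} Here
\[
\Phi=\psi+\ell(\iota-1)+\ell(\chi_n+\iota-1)(\hat U-1).
\]
The exponent of $\Xi/\Xi(n)$ has real part at most $C$, and it is $O(\zeta_n+\zeta_n^2)$ together with its first two derivatives. Hence $\|\hat U-1\|_{W^{2,p}(C_{n-1})}\le C(\zeta_n+\zeta_n^6)$. So $F$ and $G$ have norm at most $C(\epsilon_{n^-}+\zeta_n+\zeta_n^7)$.

\smallskip
Now $\zeta_k\le C(1+\theta^2V_n)^{1/2}w_k/\sqrt{V_n}$, and $w_k\le C\sqrt{V_n}$ for all the cells involved. Summing (a)--(c) with $J=6$ proves \eqref{resolvent}.

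As a function of $\theta$, $\cR_{\rho+i\theta}f$ is the Fourier transform of the integrable, right-continuous function $t\mapsto e^{\rho t}\E[(f/w)(Z_t);t<\tau_N]$. We have shown that this transform is integrable, so inversion holds at every $t>0$. Take $\rho=\pm\delta/\sqrt{V_n}$, with the sign of $t-T_n$. This gives \eqref{time} with the restriction $t<\tau_N$. By \eqref{back}, removing the restriction costs at most $Ce^{-cn}$.
\end{proof}

\section{Convergence in total variation}\label{sec:TV}

\subsection{Comparison of scales}
Let $n_t=\xi(x_t)$ and $\varsigma_t=h_t/\dot x_t$. Then $n_t\asymp t^{(1-\beta)/(1+\beta)}$ and $\varsigma_t^2\asymp V(n_t)$. We use $s=(x-x_t)/h_t$ as a third axial coordinate, and write $s_n$ for its value at $\xi=n$. Fix $\gamma>0$ so small that $t^{2\gamma}\varsigma_t/t\to0$ and $t^\gamma=o(n_t)$. Let $I_t$ be the set of $n$ for which $\{|\xi-n|\le1\}$ meets $\{|s|\le t^\gamma\}$.

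Uniformly for $n\in I_t$, we have $n\sim n_t$ and $s_{n+1}-s_n\asymp w_n/\varsigma_t\to0$. Comparing sums with integrals, and using that $\eta$ and $\epsilon$ are monotone, gives
\[
\sr_n+\epsilon(x_t/2)+\varsigma_t/t\le C\cE_t.
\]
For the last term with $\iota=1$, we used $\mathsf V_t\le C(1+x_t^{2\beta})t$. Since $x/x_t-1=\varsigma_ts/((1+\beta)t)$, Taylor's formula and \eqref{Tx} give, for $n\in I_t$ and $|\xi(x)-n|\le1$,
\begin{align}
b(x)/b_t&=1+O(\cE_t+|s|\varsigma_t/t),\label{s1}\\
(T_n-t)/\varsigma_t&=s+O(\cE_t+s^2\varsigma_t/t),\label{s2}\\
V_n/\varsigma_t^2&=\operatorname{Var}\cQ+O(\cE_t+|s|\varsigma_t/t)\qquad(\iota=1).\label{s3}
\end{align}
If $\iota=0$, then $T_n$ is to be replaced by $T_n-c_*$ in \eqref{s2}. For \eqref{s3} we used $\mathrm dV=\bar\Gamma v^{-3}b^3\dd x$ and $\bar\Gamma v^{-3}a_\infty^3\mathsf V_t=\varsigma_t^2\operatorname{Var}\cQ+O(1)$.

All three errors tend to zero uniformly. The mean value theorem, applied to the Gaussian density or with \eqref{q}, gives
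\begin{equation}\label{density}
\big|\varsigma_tq_n(t)\,b(x)/b_t-q(s)\big|\le C\cE_te^{-c|s|}.
\end{equation}

\subsection{The tails}
For all $j$ and $J$,
\begin{equation}\label{tails}
\E[(1+|\tilde X_t|)^j;|\tilde X_t|>t^\gamma]=O(t^{-J}).
\end{equation}
For the upper tail, let $s_k\ge t^\gamma/2$. Lemma~\ref{expmom} gives
\[
\PP(\xi_t\ge k)\le\PP(\tau_k\le t)\le Ce^{-\delta(T_k-t)/\sqrt{V_k}}\le Ce^{-ck^c}.
\]
The last step uses \eqref{s2} and monotonicity of $T$ if $T_k\le2t$, and $T_k/\sqrt{V_k}\ge ck^c$ otherwise. For the lower tail, choose $k$ with $s_k=-t^\gamma/2+O(1)$. If $\tilde X_t<-t^\gamma$, then either $\tau_k>t$, or the process goes back by $ct^\gamma$ cells after $\tau_k$. Each event has probability at most $Ce^{-ct^\gamma}$, by Lemma~\ref{expmom} and \eqref{back}. Since $\tilde X_t\ge-x_t/h_t$, \eqref{tails} follows.

\subsection{Conclusion}
Fix a smooth $\pi\ge0$, supported in $(-1,1)$, such that the functions $\pi_n(\xi)=\pi(\xi-n)$ sum to $1$. In particular $\int\pi=1$.

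\begin{proof}[Proof of Theorem~\ref{main1}(ii) and (iii)]
Let $F$ be continuous and $n\in I_t$. Apply \eqref{time} to a multiple of $w\pi_nF$. Since $w\dd\xi/v=\varsigma_t(b(x)/b_t)\dd s$, estimate \eqref{density} yields
\begin{equation}\label{celltime}
\Big|\E[(\pi_nF)(Z_t)]-\iint\pi_nF\,q(s)\dd s\dd\mu\Big|\le C\cE_t\frac{w_n}{\varsigma_t}e^{-c|s_n|}\sup_{|\xi-n|\le1}|F|.
\end{equation}
The term $e^{-cn}$ has been absorbed, using $t^\gamma=o(n_t)$. This is a bound on the total variation of a signed measure, so it also holds for Borel $F$.

The event in (iii) involves a bounded number of cells, over which $q$ varies by $O(w_n/\varsigma_t)=O(\cE_t)$. As $w_n/\varsigma_t\asymp b(x)/h_t$, part (iii) follows.

Now sum \eqref{celltime} over $I_t$, with $|F|\le(1+|s|)^j$, and use \eqref{tails}. This proves (ii) with $Y_t/b(X_t)$ in place of $Y_t/b_t$. Finally, apply the map $(s,u)\mapsto(s,u\,b(x)/b_t)$ on $\{|s|\le t^\gamma\}$. It does not increase the weighted distance. By Lemma~\ref{ball}(c) and \eqref{s1}, it moves $\cQ\otimes\mu$ by at most $C\cE_t$ in that distance. This proves (ii).
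\end{proof}

\section{Optimality of the rates}\label{sec:opt}

We assume (F), so that $\epsilon_k=O(1/k)$, and prove Theorem~\ref{main2}. The upper bounds follow from Theorem~\ref{main1}.

\subsection{The case $\beta\ge0$}
For smooth $G$ with $\mu(G)=0$, let $\psi_G$ solve $\cA_0\psi_G=-G$, $\cB_0\psi_G=0$. Define
\[
\cJ(g)=s_0\nu(g)+\mu(\mathbf e\cdot\nabla g)-v\mu(g),\qquad\mathcal K(G)=\frac{\cJ(\psi_G)}{\Upsilon}+\frac{\beta\,\mu(u\cdot\nabla G)}{(1+\beta)v}.
\]
The functional $\cJ$ vanishes on constants. We shall see that $\mathcal K$ describes the leading dependence between the two coordinates.

\begin{lemma}\label{nonzero}
There is a smooth $G$ with $\mu(G)=0$ and $\mathcal K(G)\ne0$.
\end{lemma}
\begin{proof}
If $\beta>0$, take $G=|u|^{2j}-\mu(|u|^{2j})$. As $j\to\infty$, $G\to0$ in $L^p$, so $\cJ(\psi_G)\to0$. On the other hand, \eqref{BAR} for $|u|^{2j+2}$ gives $(2j+2)c_0\nu(1)\le Cj^2\mu(|u|^{2j})$. Hence $\mu(u\cdot\nabla G)=2j\mu(|u|^{2j})\ge c$, and a large $j$ will do.

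Let $\beta=0$, and suppose that $\mathcal K$ vanishes. By density and Lemma~\ref{ball}(b), $\cJ$ vanishes on the kernel of $\cB_0$ in $W^{2,p}$. So $\cJ(g)=\cJ'(\cB_0g)$ for a continuous functional $\cJ'$ on $W^{1-1/p,p}(\Sp)$. Let $h$ be smooth on $\Sp$, and let $\chi\in C_c^\infty(\R)$ satisfy $\chi(0)=0$ and $\chi'(0)=1$. The functions
\[
g^\varepsilon(u)=c_0^{-1}\varepsilon\,\chi\big((1-|u|)/\varepsilon\big)\,h(u/|u|)
\]
satisfy $\cB_0g^\varepsilon=h$. Also $\cJ(g^\varepsilon)\to0$ as $\varepsilon\to0$, because $\mu(\Sp)=0$. Hence $\cJ'=0$, and so $\cJ=0$. But if $\mathbf e\neq0$, then $g=\exp(v\,\mathbf e\cdot u/|\mathbf e|^2)$ has $\cJ(g)=s_0\nu(g)>0$. If $\mathbf e=0$, then $\cJ(1-|u|^2)<0$. This is a contradiction.
\end{proof}

Fix such a $G$, extended to a function in $C_c^\infty(\R^d)$. Let $I$ be the set of $n$ with $\varsigma_t\le T_n-t\le2\varsigma_t$. Then $|I|\asymp\sqrt{n_t}$ and, for $n\in I$,
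\[
V_n\asymp nw_n^2,\qquad t\asymp nw_n,\qquad\frac{w_nt}{V_n}\to\frac{v^2}\Upsilon,\qquad\sum_{k\le n}w_k\eta_k=O(w_n),\qquad\sr_n=O(n^{-1/2}).
\]

Let $f=\pi_n(\xi)G(u)$. Since $\ell(f)=0$, the solution $\psi$ from Lemma~\ref{cyl} decays exponentially in both directions. Put $\psi_j=\int(\xi-n)^j\psi\dd\xi$. Integrating the equations for $\psi$ against $1$ and $\xi-n$ shows that $\psi_0-\psi_G$ is constant, and that
\[
\cA_0\psi_1=\mathbf e\cdot\nabla\psi_0-G\int\xi\pi(\xi)\dd\xi,\qquad\cB_0\psi_1=s_0\psi_0.
\]
By \eqref{BAR}, $\mu(\mathbf e\cdot\nabla\psi_0)+s_0\nu(\psi_0)=0$. Therefore $\cJ(\psi_G)=-v\mu(\psi_0)=-v^2\ell(\psi)$.

Take $\lambda=i\theta$, $N=2n$ and $\Phi=\omega_n\psi$. On $C_k$, both $(\cA+\lambda w)\Phi+f-\lambda w_n\Phi$ and $\cB\Phi$ have norm at most $Cn^{-1}(1+\zeta_n)e^{-c|k-n|}$, and they vanish for $k<n^-$. By \eqref{ito}, \eqref{Pi} and \eqref{cell},
\[
\cR_\lambda f=\lambda w_n\cR_\lambda\Phi+O\big(n^{-1}(1+\theta^2V_n)^{-1}\big).
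\]
Apply \eqref{resolvent} to each $\pi_k\Phi$, which is $O(e^{-c|k-n|})$. For $|k-n|\le\sqrt n+1$ we have $|\E e^{\lambda\sT_k}-\E e^{\lambda\sT_n}|\le C|k-n|n^{-1/2}(1+\theta^2V_n)^{-2}$. Since $|\lambda|w_n\le Cn^{-1/2}|\theta|\sqrt{V_n}$, we obtain
\[
\cR_\lambda f=\lambda w_n\ell(\psi)\E e^{\lambda\sT_n}+O\big(n^{-1}(1+\theta^2V_n)^{-1}\big).
\]
Invert as before. On the support of $\pi_n$, which has probability $O(n^{-1/2})$, we have $w/w_n=1+O(1/n)$. Hence
\[
\E f(Z_t)=-w_n^2\ell(\psi)q_n'(t)+O(n^{-3/2})=\frac{w_n^2(T_n-t)}{v^2V_n}q_n(t)\,\cJ(\psi_G)+O(n^{-3/2}).
\]
On the same support, \eqref{Tx} and Taylor's formula give
\[
G(y/b_t)=G(u)+\frac\beta{1+\beta}\,\frac{T_n-t}t\,u\cdot\nabla G(u)+O(1/n).
\]
Applying \eqref{time} to the middle term, we find that, uniformly in $n\in I$,
\[
\E[\pi_n(\xi_t)G(Y_t/b_t)]=w_nq_n(t)\frac{T_n-t}{t}\big(\mathcal K(G)+o(1)\big)+O(n^{-3/2}).
\]
The factor before the bracket is positive and of order $1/n$. So the bounded function $\sum_{n\in I}\pi_nG$ has $P_t$-integral at least $cn_t^{-1/2}$ in absolute value. Its integral under $\cQ\otimes\mu$ is zero. Thus $\Delta_t\ge cn_t^{-1/2}\asymp r_t$.

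\subsection{The case $-1/3\le\beta<0$}
For every $\beta<0$, (F) gives $\sum_{k\ge n}w_k\eta_k=O(w_n)$. By \eqref{Tx} and \eqref{decomp},
\begin{equation}\label{Theta}
\Theta_t=M_t+R_t-c_*+O(w(\xi_t)).
\end{equation}
Here $w$ is bounded and tends to zero, so $M$ is a martingale. By \eqref{convex}, $R$ has integrable total variation. Hence $m(z_0)=\E R_\infty-c_*$.

Now let $\beta\ge-1/3$. Every term of $\sr_n$ is $o(V_n^{-1/2})$, except $V_n^{-1/2}\sum w_k\eta_k$. That term comes from the linear terms in Lemma~\ref{WKB}. Their exact contribution to \eqref{duhamel} is
\[
-\ell(f)\lambda\,\E e^{\lambda\sT_n}\sum_{k<n-1}a_{k,n},\qquad a_{k,n}=\E\int_0^{\tau_N}e^{\lambda t}\,\Xi(\xi_t)\one_{C_k}(Z_t)\dd R_t.
\]
Write $\lambda=\lambda'/\sqrt{V_n}$. For fixed $k$ and $\lambda'$, dominated convergence and \eqref{green} give $a_{k,n}\to\E\int_0^\infty\one_{C_k}\dd R$. By \eqref{cell} and \eqref{telescope}, $|e^{\lambda'^2/2}a_{k,n}|\le Cw_k\eta_k(1+|\lambda'|)^{-4}$. So dominated convergence also applies to the sum over $k$ and to the inversion integral. The $a_{k,n}$ do not depend on $f$. It follows that \eqref{time} holds with $\sr_n$ replaced by $o(V_n^{-1/2})$, uniformly in $f$, and with $q_n(t)$ replaced by $q_n(t)+\E R_\infty\,q_n'(t)$. To this accuracy, the last expression equals $q_n(t+\E R_\infty)$.

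In the present case $\varsigma_t^2/t\to0$, $\varsigma_t/n_t\to0$ and $\sum w_k^2\eta_k<\infty$. So the errors in \eqref{s1} and \eqref{s3} are $o(1/\varsigma_t)(1+|s|)$, while \eqref{s2} sharpens to
\[
(T_n-t-\E R_\infty)/\varsigma_t=s-m(z_0)/\varsigma_t+o(1/\varsigma_t)(1+s^2).
\]
Thus \eqref{celltime} holds with $q(s-m(z_0)/\varsigma_t)$ in place of $q(s)$, and $o(1/\varsigma_t)$ in place of $\cE_t$. The tails and the final dilation in Section~\ref{sec:TV} also cost $o(1/\varsigma_t)$. Consequently
\[
\Delta_t=\frac12\int\big|q(s-m(z_0)/\varsigma_t)-q(s)\big|\dd s+o(1/\varsigma_t)=\frac{q(0)|m(z_0)|+o(1)}{\varsigma_t}.
\]

It remains to consider $\{m=0\}$. Let $O$ be an interior ball with exit time $\upsilon$, and take $K$ so large that $\bar O\subset\{\xi<K\}$. On $\bar O$, the function $m(z)=\E_zR_\infty-c_*$ is bounded, and $R_\upsilon=-\upsilon$. So $m(z)=\E_z[m(Z_\upsilon)-\upsilon]$. By Schauder theory, $m\in C^2(O)$ and $\cL m=1$. Since $D^2m=0$ almost everywhere on $\{m=0\}$, this set is null. This proves Theorem~\ref{main2}(ii).

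\subsection{The case $\beta<-1/3$}
It suffices to show that
\begin{equation}\label{moments}
|\E\tilde X_t^j-\E\Theta^j|\ge cr_t\qquad\text{for $j=1$ or $j=2$}.
\end{equation}
Indeed, split the integral at $|s|=a\ge1$ and apply Theorem~\ref{main1}(ii) with the cubic weight. This bounds the left side by $2a^2\Delta_t+Cr_t/a$. A large fixed $a$ then gives $\Delta_t\ge c'r_t$.

By \eqref{tails} and \eqref{back}, the probability that $\xi$ goes below $n_t/2$ after time $t$ is $O(t^{-J})$ for every $J$. So \eqref{Theta} and \eqref{convex} give
\begin{equation}\label{L2}
\|\Theta-\Theta_t-(M_\infty-M_t)\|_{L^2}=O(w(n_t))=O(t^{2\beta/(1+\beta)})=o(1/t).
\end{equation}
Also $\Theta_t=t\big(1+\tilde X_t/((1+\beta)t)\big)^{1+\beta}-t$, whence
\begin{equation}\label{taylor}
\Theta_t=\tilde X_t+\frac{\beta\tilde X_t^2}{2(1+\beta)t}+O\big(|\tilde X_t|^3/t^2\big),
\end{equation}
with a deterministic constant. All moments of $\tilde X_t$ converge to those of $\Theta$, by Theorem~\ref{main1}(ii). Taking expectations in \eqref{L2} and \eqref{taylor} gives
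\[
t\,(\E\tilde X_t-\E\Theta)\longrightarrow\frac{|\beta|}{2(1+\beta)}\E\Theta^2>0.
\]
This proves \eqref{moments} for $\beta\le-1/2$.

Finally, $M_\infty-M_t$ is orthogonal to $\Theta_t$ in $L^2$. By \eqref{L2} and \eqref{taylor},
\[
\E\Theta^2-\E\tilde X_t^2=\E([M]_\infty-[M]_t)+O(1/t).
\]
With probability tending to one, $\xi_r\asymp n_t$ for all $r\in[t,2t]$. On that event $[M]_{2t}-[M]_t\ge ct\,w(n_t)\asymp t^{(1+3\beta)/(1+\beta)}$. For $\beta>-1/2$ this dominates $1/t$, and \eqref{moments} follows. The proof of Theorem~\ref{main2} is complete.\qed

\appendix
\section{Deterministic computations}\label{app}

\begin{proof}[Proof of Lemma~\ref{WKB}]
Each derivative of $\Xi$ produces a factor of degree at most two in $\lambda$. So both functions are polynomials of degree at most six. Since $|\tilde w|+|\tilde w'|+|\tilde w''|\le Cw_k$ on $C_k$, and $\varphi_2\in W^{2,p}\subset C^1$, the coefficient of $\lambda^j$ has norm $O(w_k^j)$. In both cases $U=1-\lambda G_1+O(\lambda^2)$, which identifies the constant and linear terms. This proves the lemma if $\iota=0$ or $k\le K$.

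Let $\iota=1$ and $k>K$. As power series in $\lambda$, $U$ and $\exp(-\lambda G_1-\lambda^2G_2/2)$ agree up to order two. With $\mathsf a$ the principal matrix of $2\cA$, the coefficients of $\lambda^2$ are therefore
\[
w\varphi_1(\cA G_1-w)+\tfrac12(\nabla G_1\cdot\mathsf a\nabla G_1-\cA G_2)\qquad\text{and}\qquad w\varphi_1\cB G_1-\tfrac12\cB G_2.
\]
By \eqref{G1}, the first summand of each is $O(w_k^2\eta_k)$. By \eqref{g1}, \eqref{g2} and \eqref{ops},
\begin{align*}
\nabla G_1\cdot\mathsf a\nabla G_1&=w^2\Gamma/v^2+O(w_k^2\epsilon_k),\\
\cA G_2&=w^2\cA_0\varphi_2+O(w_k^2\epsilon_k)=w^2\Gamma/v^2+O(w_k^2\epsilon_k),\\
\cB G_2&=w^2(s_0\bar\Gamma/v^3+\cB_0\varphi_2)+O(w_k^2\eta_k)=O(w_k^2\eta_k).
\end{align*}
The middle line holds in $L^p(C_k)$, and the other two hold uniformly. So both coefficients are $O(w_k^2\epsilon_k)$, as required.
\end{proof}

\end{document}
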